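# One word substitution bounds the gap and the curvature of the pressure function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kucherenko and Quas proved that, for a Hölder potential not cohomologous to a constant, the pressure function on a mixing shift of finite type approaches its asymptote at most exponentially fast. We give a one-page proof that uses only finite sums over periodic points. One further application of the Cauchy–Schwarz inequality proves their convexity theorem, with the bound $e^{-c(1+t^2)/h}$ improved to the optimal form $ch^2e^{-C|t|}$.

## 1. Results and earlier work

Let $X\subset A^{\mathbb Z}$ be a mixing shift of finite type, with finite alphabet $A$ and shift map $T$. Let $\phi:X\to\mathbb R$ be Hölder continuous and not cohomologous to a constant. Write $p(t)=P_{\rm top}(t\phi)$, and let $\ell_\infty(t)=a+bt$ be the asymptote of $p$, so that $p(t)-bt\to a$ as $t\to\infty$.

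**Theorem A** (Kucherenko–Quas). *There are $c,\gamma>0$ such that*
$$p(t)\ge \ell_\infty(t)+ce^{-\gamma t}\qquad\text{for all }t\ge0.$$

In particular, $p(t)\ge\ell_\infty(t)+e^{-(\gamma+1)t}$ for all large $t$. This is [KQ, Theorem 1].

**Theorem B.** *There are $c,C>0$ such that, for all $t\in\mathbb R$ and $0<h<1$,*
$$\frac{p(t+h)+p(t-h)}2-p(t)\ge ch^2e^{-C|t|}.$$

Theorem 4 of [KQ] says that the left side exceeds $e^{-c'Q}$ for some $c'>0$, where $Q=(1+t^2)/h$. It follows from Theorem B with $c'=|\log c|+2+C$, because $Q\ge\max(1,|t|)$ and $h>e^{-Q}$. Since $p$ is analytic, letting $h\to0$ also gives $p''(t)\ge2ce^{-C|t|}$. The bound in [KQ] gives no information in that limit.

Both theorems are optimal apart from the values of the constants. For $\phi(x)=-x_0$ on $\{0,1\}^{\mathbb Z}$ we have $p(t)=\log(1+e^{-t})$, $\ell_\infty=0$ and $p''(t)\le e^{-|t|}$.

### Earlier work

The proof of Theorem A in [KQ] starts from a maximizing measure of largest entropy. Bousch's bilateral Mañé lemma and a result in combinatorics on words supply a word of measure zero without long overlaps. This word is spliced into typical points at the times of a renewal process. The entropy of the resulting measure is estimated through conditional entropies and Abramov's formula, and its integral is estimated separately (Lemmas 5–7 there). The convexity theorem also needs bounds on the Gibbs constants of $t\phi$, obtained from transfer operators (Lemmas 8–9).

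Leplaideur [Le] gave a second proof of the exponential bound. It uses transfer operators, calibrated subactions, the Mañé potential and the components of the Aubry set, and it expresses an admissible exponent through Peierls barriers. Leplaideur and Mengue [LM] found the exact exponent when the Aubry set is of finite type.

There are related results in other settings. Chazottes, Kucherenko and Quas [CKQ] exclude freezing, meaning $p=\ell_\infty$ for large $t$, on full $\mathbb Z^d$-shifts under a summability condition. Jiang, Li and Sun [JLS] use tropical thermodynamic formalism to exclude what they call super-exponential suppression, and hence freezing, for Dini potentials. Dobrushin and Nakhapetian [DN] proved strong convexity of the pressure for a large class of lattice systems.

### What is new

The proof of Theorem A is new, as is, to my knowledge, the bound in Theorem B. The idea is to find two words $u,v$ such that replacing $u$ by $v$ always raises the Birkhoff sum. At inverse temperature $t$, the word $u$ still has frequency at least a constant times $e^{-\gamma t}$. The slope of $p$ therefore falls short of $b$ by at least that much, and we integrate.

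The argument needs no entropy, ground states, subactions, transfer operators or infinite-volume Gibbs measures. It does not identify the best exponent. The complementary results of [KQ], on slow convergence and on generic potentials, are independent of these two theorems and are not treated here.

## 2. Notation and standard facts

As in [KQ], $X$ is defined by forbidden words of length two, and we may assume that every symbol occurs. By mixing, there is $L\ge1$ such that any symbol can be joined to any symbol by an admissible word $w_0\dots w_L$. We call such a word a *bridge*.

Fix $H>0$ and $0<\theta<1$ such that, for every $r\ge0$, we have $|\phi(x)-\phi(y)|\le H\theta^r$ whenever $x_k=y_k$ for all $|k|<r$. Put
$$S_n\phi=\sum_{k=0}^{n-1}\phi\circ T^k,\qquad K=H\sum_{k\in\mathbb Z}\theta^{|k|}.$$
If $x,y\in X$ differ in at most $d$ of the positions $0,\dots,n-1$, then
$$|S_n\phi(x)-S_n\phi(y)|\le K(d+2).\tag{1}$$
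Indeed, let $J$ consist of those positions together with $-1$ and $n$. For $0\le k<n$ we have $|\phi(T^kx)-\phi(T^ky)|\le H\sum_{j\in J}\theta^{|k-j|}$. Now sum over $k$.

Let $\Omega_n=\{x\in X:T^nx=x\}$, viewed as the set of admissible cyclic words of length $n$. We use two textbook facts.

**The periodic point formula.** We have $p(t)=\lim_n p_n(t)$, where
$$p_n(t)=\frac1n\log\sum_{x\in\Omega_n}e^{tS_n\phi(x)}.$$
This is the usual formula for pressure as a sum over words [Bo, Chapter 1], restricted to cyclic words. Any word becomes cyclic after changing at most its last $L$ symbols, so by (1) the two sums differ by a factor bounded in $n$.

**Livšic's theorem** [Li; Bo, Theorem 1.28]. A Hölder function on $X$ with the same average on every periodic orbit is cohomologous to a constant. We use this only to restate the hypothesis: two periodic orbits have different $\phi$-averages.

## 3. Proof of Theorem A

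### Step 1. A substitution that always gains

Take periodic points $y,z$ such that $z$ has the larger $\phi$-average. Fix $m>2L$ so large that
$$S_m\phi(z)-S_m\phi(y)\ge1+K(2L+6).$$
Let $u=y_0\dots y_{m-1}$. Using two bridges, change the first $L$ and the last $L$ symbols of $z_0\dots z_{m-1}$ to get an admissible word $v$ with the same first and last symbols as $u$. Then $u$ and $v$ can replace each other in any admissible cyclic word.

From now on $n=Nm$ with $N\ge2$, and $F$ denotes $S_n\phi$ on $\Omega_n$. We claim that
$$\text{replacing one occurrence of }u\text{ by }v\text{ raises }F\text{ by at least }1.\tag{2}$$
Since $F\circ T=F$, we may assume that the occurrence starts at position $0$. Let $x$ and $x'$ be the cyclic words before and after the replacement. By (1),
$$
\begin{aligned}
S_m\phi(x')&\ge S_m\phi(z)-K(2L+2),\\
-S_m\phi(x)&\ge -S_m\phi(y)-2K,\\
S_{n-m}\phi(T^mx')-S_{n-m}\phi(T^mx)&\ge-2K.
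\end{aligned}
$$
Adding the three lines gives (2).

### Step 2. The word $u$ is not too rare

For $t\ge0$, give $x\in\Omega_n$ the probability $\mathbb P(x)=e^{tF(x)-np_n(t)}$. Cut the cycle into $N$ consecutive blocks of length $m$, the first starting at position $0$. Let $U_i$ be the event that block $i$ is $u$. By rotation invariance, $q=\mathbb P(U_i)$ does not depend on $i$.

Define $\pi:\Omega_n\to U_1$ by writing $u$ in the first block and reconnecting it with a bridge on each side. This changes only a fixed set of $r=m+2L<n$ positions. Hence $\pi$ is at most $|A|^r$-to-one, and (1) gives $\mathbb P(x)\le e^{K(r+2)t}\,\mathbb P(\pi x)$. Summing over $x$ yields
$$q\ge\kappa e^{-\gamma t},\qquad\text{where }\kappa=|A|^{-r},\quad\gamma=K(r+2).\tag{3}$$
These constants depend on neither $N$ nor $t$. This step is the familiar "finite energy" argument of statistical mechanics.

### Step 3. Integrate the slope

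Every $x\in\Omega_n$ also lies in $\Omega_{kn}$, so $p_{kn}(t)\ge tF(x)/n$. Letting $k\to\infty$ and then $t\to\infty$ shows that $F\le nb$.

Apply this bound to the word obtained from $x$ by replacing every block equal to $u$ by $v$. By (2),
$$F(x)+\sum_{i=1}^N\mathbf 1_{U_i}(x)\le nb.$$
Taking expectations and using (3),
$$p_n'(t)=\frac{\mathbb E F}{n}\le b-\frac qm\le b-\frac\kappa m e^{-\gamma t}.$$
Integrating from $t$ to $s>t$ gives
$$p_n(t)-bt\ \ge\ p_n(s)-bs+\frac{\kappa}{m\gamma}\left(e^{-\gamma t}-e^{-\gamma s}\right).$$
Let $N\to\infty$ and then $s\to\infty$. We obtain
$$p(t)-bt\ge a+\frac{\kappa}{m\gamma}e^{-\gamma t}.\qquad\blacksquare$$

**Remark.** Hölder continuity was used only for (1) and for Livšic's theorem. Suppose instead that $\phi$ is continuous and has the Bowen property: there is $B$ such that $|S_n\phi(x)-S_n\phi(y)|\le B$ whenever $x$ and $y$ agree in positions $0,\dots,n-1$. Cutting at the disagreements gives (1) with $K=B+2\|\phi\|_\infty$. So Theorem A holds for every such potential that has two periodic orbits with different averages.

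## 4. Proof of Theorem B

Keep the notation of Steps 1 and 2, with $t\ge0$. Differentiating the finite sum twice gives
$$p_n''(t)=\frac1n\operatorname{Var}F.$$
We bound this variance from below as in the Cramér–Rao inequality, by correlating $F$ with an explicit function $G$ of mean zero. Variance bounds of this kind for particle systems go back to Ginibre [Gi]. Identity (4) below is a finite analogue of the Georgii–Nguyen–Zessin formula, which Dereudre and Flimmel [DF] use for the same purpose.

Let $V_i$ be the event that block $i$ is $v$. Let $\tau_i:\Omega_n\to\Omega_n$ exchange $u$ and $v$ in block $i$, and do nothing if that block is neither word. The $\tau_i$ are commuting involutions. Put $\nabla_if=f\circ\tau_i-f$. By (2), $\nabla_iF\ge1$ on $U_i$ and $\nabla_iF\le-1$ on $V_i$. Define
$$G_i=\mathbf 1_{V_i}\,e^{t\nabla_iF}-\mathbf 1_{U_i},\qquad G=\sum_{i=1}^NG_i.$$
We have $\mathbb P(x)e^{t\nabla_iF(x)}=\mathbb P(\tau_ix)$, and $\tau_i$ maps $V_i$ bijectively onto $U_i$. Hence, for every $f:\Omega_n\to\mathbb R$,
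$$\mathbb E[Gf]=\sum_{i=1}^N\mathbb E\left[\mathbf 1_{U_i}\nabla_if\right].\tag{4}$$

**Claim.** *There is $M$, independent of $N$, $i$ and $t\ge0$, such that $|\nabla_iG|\le2+Mt$.*

*Proof.* Since $|G_i|\le1$, we have $|\nabla_iG_i|\le2$. For $j\ne i$, the map $\tau_i$ preserves $U_j$ and $V_j$. The exponential is $1$-Lipschitz on $(-\infty,0]$, so
$$|\nabla_iG_j|\le t\,|\nabla_i\nabla_jF|.$$

Let $d_i(k)$ be the distance on the cycle $\mathbb Z/n\mathbb Z$ from position $k$ to block $i$. Then $|\nabla_i(\phi\circ T^k)|\le H\theta^{d_i(k)}$. Put $\rho=\sqrt\theta$. Since $\nabla_i$ and $\nabla_j$ commute,
$$|\nabla_i\nabla_j(\phi\circ T^k)|\le2H\theta^{\max(d_i(k),\,d_j(k))}\le2H\rho^{d_i(k)}\rho^{d_j(k)}.$$
Let $\Lambda=\sum_{l\in\mathbb Z}\rho^{|l|}$. The blocks are disjoint and have length $m$, so $\sum_j\rho^{d_j(k)}\le\Lambda$ and $\sum_k\rho^{d_i(k)}\le m\Lambda$. Summing first over $j$ and then over $k$ gives
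$$\sum_{j\ne i}|\nabla_i\nabla_jF|\le2Hm\Lambda^2.$$
The claim follows with $M=2Hm\Lambda^2$. $\square$

Now take $f=1$, $f=F$ and $f=G$ in (4). This gives
$$\mathbb EG=0,\qquad\mathbb E[GF]\ge Nq,\qquad\mathbb E[G^2]\le Nq\,(2+Mt).$$
By the Cauchy–Schwarz inequality,
$$(Nq)^2\le\big(\mathbb E[G\,(F-\mathbb EF)]\big)^2\le Nq\,(2+Mt)\operatorname{Var}F.$$
Together with (3), this yields
$$p_n''(t)\ge\frac{q}{m(2+Mt)}\ge c_0e^{-Ct},\qquad\text{where }c_0=\frac\kappa{2m},\quad C=\gamma+M.$$

The same argument applies to $-\phi$, with $y$ and $z$ exchanged and with the same $m$, $c_0$ and $C$. Hence $p_n''(t)\ge c_0e^{-C|t|}$ for all real $t$. For $0<h<1$, Taylor's theorem now gives
$$\frac{p_n(t+h)+p_n(t-h)}2-p_n(t)\ \ge\ \frac{h^2}2\min_{|s-t|\le h}p_n''(s)\ \ge\ \frac{c_0e^{-C}}2\,h^2e^{-C|t|}.$$
Letting $N\to\infty$ proves Theorem B. $\blacksquare$
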